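\documentclass[letterpaper, 10pt]{article}
\usepackage{amsthm,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Rreg}{R^{\mathrm{reg}}}
\newcommand{\areg}{\alpha^{\mathrm{reg}}}
\newcommand{\eps}{\varepsilon}

\title{Regular Ramsey graphs of prescribed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that for every $n$ there is a regular triangle-free graph on
$n$ vertices with independence number at most $(1+o(1))\sqrt{n\log n}$.
More generally, whenever $\sqrt{n\log n}\leq d\leq n/3$ and $nd$ is even,
the least independence number of a $d$-regular triangle-free graph on $n$
vertices is $(1+o(1))d$. For fixed $k\geq4$ we show that requiring regularity
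raises the least independence number of a $K_k$-free graph on $n$ vertices
by a factor of at most $e^{O(\sqrt{\log\log n})}$.
\end{abstract}

\section{Introduction}
Let $R(k,\ell)$ be the largest order of a $K_k$-free graph with no
independent set of size $\ell$. Ajtai, Koml\'os and Szemer\'edi \cite{AKS80}
proved that
\begin{equation}\label{e:aks}
R(k,\ell)=O\left(\ell^{k-1}/(\log\ell)^{k-2}\right)
\end{equation}
for fixed $k\geq3$, and Kim \cite{Kim} showed that this is tight for $k=3$.
Shearer \cite{She} proved that $R(3,\ell)\leq(1+o(1))\ell^2/\log\ell$
(all logarithms are natural). The constant in the lower bound was raised to
$1/4$ in \cite{BK,FGM}, to $1/3$ by Campos, Jenssen, Michelen and
Sahasrabudhe \cite{CJMS}, and to $1/2$ by Hefty, Horn, King and Pfender
\cite{HHKP}. The value $1/2$ is conjectured in \cite{CJMS} to be the truth.
Alon, Ben-Shimon and Krivelevich \cite{ABK} considered the problem for
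regular graphs. They constructed, for every $n$, a regular triangle-free
graph on $n$ vertices with independence number at most $C\sqrt{n\log n}$,
for an unspecified constant $C$. Their construction joins two copies of a
nearly regular Ramsey graph, and this step alone costs a factor of $\sqrt2$
in their bound.

We show that $C=1+o(1)$ suffices, and that the degree can be prescribed.

\begin{thm}\label{t:main}
For every $\eps>0$ there is a $d_0$ such that for all integers $d\geq d_0$
and $n\geq3d$ with $nd$ even, there is a $d$-regular triangle-free graph $G$
on $n$ vertices with
\[
\alpha(G)\leq(1+\eps)\max\left\{d,\ \frac{2n\log d}{d}\right\}.
\]
In particular, for every $n$ there is a regular triangle-free graph $G$ on
$n$ vertices with $\alpha(G)\leq(1+o(1))\sqrt{n\log n}$.
\end{thm}

Neighborhoods in a triangle-free graph are independent, so the bound is
asymptotically optimal throughout the range $\sqrt{n\log n}\leq d\leq n/3$.
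For smaller $d$ it is within a factor of $2+o(1)$ of the lower bound in
\cite{She}. Regular triangle-free graphs whose independence number equals
the degree were obtained by Brandt \cite{Bra10} for a dense set of fixed
ratios $d/n<1/3$, and we use his graphs when $d$ is linear in $n$.

Define $\Rreg(k,\ell)$ in the same way as $R(k,\ell)$, allowing only regular
graphs. Theorem \ref{t:main} and Shearer's bound give
\[
\Rreg(3,\ell)\geq\left(\frac12-o(1)\right)\frac{\ell^2}{\log\ell}
\geq\left(\frac12-o(1)\right)R(3,\ell).
\]
It is conjectured in \cite[Conjecture 3.1]{ABK} that
$\Rreg(k,\ell)=\Omega(R(k,\ell))$ for every fixed $k$. Our second result
comes close to this for $k\geq4$, but does not settle it. Let $\alpha_k(n)$
be the least independence number of a $K_k$-free graph on $n$ vertices, and
let $\areg_k(n)$ be the same minimum over regular graphs.

\begin{thm}\label{t:cliques}
Fix $k\geq4$.
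\begin{enumerate}
\item $\areg_k(n)\leq e^{O(\sqrt{\log\log n})}\,\alpha_k(n)$.
\item If $R(k,\ell)=\Omega(\ell^{k-1}/(\log\ell)^{k-2})$, then
$\areg_k(n)=O(\alpha_k(n))$ and $\Rreg(k,\ell)=\Omega(R(k,\ell))$.
\end{enumerate}
\end{thm}

The proof of the first part uses the theorem of Brada\v{c} \cite{Bra26}
that, for fixed $k\geq3$,
\begin{equation}\label{e:bradac}
R(k,\ell)=\Omega\left(\ell^{k-1}/(\log\ell)^{2k-4}\right).
\end{equation}
Recent preprints improve this to
$R(k,\ell)=\ell^{k-1}/(\log\ell)^{k-2+o(1)}$; see \cite{OA5,OA6} for
$k\geq5$ and \cite{Chen,LZ} for $k=4$. The first part of Theorem
\ref{t:cliques} gives
$\Rreg(k,\ell)\geq R(k,\lfloor\ell/(\log\ell)^\eps\rfloor)$ for every
$\eps>0$ and all large $\ell$. Together with that estimate, which we use
nowhere else, it yields the following.

\begin{cor}\label{c:exponent}
For every fixed $k\geq4$,
$\Rreg(k,\ell)=\ell^{k-1}/(\log\ell)^{k-2+o(1)}$.
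\end{cor}

\section{Proof of Theorem \ref{t:main}}
We construct edge-disjoint graphs $G$ and $Q$ on the same vertex set, with
$G\cup Q$ triangle-free. The graph $G$ has small independence number and
degrees below $d$, and $Q$ is an expander. Adding suitable edges of $Q$ to
$G$ then brings every degree to exactly $d$. No vertex is added, so the
independence number does not grow.

We write $A_Q$ for the adjacency matrix of $Q$, $J$ for an all-ones matrix
and $\|\cdot\|$ for the operator norm. For a function $f$ on the vertices
put $f(S)=\sum_{v\in S}f(v)$. An \emph{$f$-factor} is a spanning subgraph in
which each vertex $v$ has degree $f(v)$.

\begin{thm}[Tutte \cite{Tut}]\label{t:tutte}
Let $f$ be a non-negative integer function on the vertices of a graph $Q$.
Then $Q$ has an $f$-factor iff for all disjoint vertex sets $S,T$ the
quantity
\begin{equation}\label{e:tutte}
f(S)-f(T)+\sum_{v\in T}\deg_Q(v)-e(S,T)
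\end{equation}
is at least the number of components $K$ of $Q-(S\cup T)$ for which
$f(K)+e(K,T)$ is odd.
\end{thm}

\begin{cor}\label{c:factor}
Let $0<c\leq\theta\leq1-c$, $\gamma=c^2/16$ and $q\geq64/c^3$. Let $Q$ be a
graph on a set $V$ of $n$ vertices with $\|A_Q-\frac qnJ\|\leq(1-c)q$, and
let $f$ be an integer function on $V$ with $f(V)$ even. If
$|\deg_Q(v)-q|\leq\gamma q$ and $|f(v)-\theta q|\leq\gamma q$ for every $v$,
then $Q$ has an $f$-factor.
\end{cor}

\begin{proof}
For $y\in\mathbb R^V$ we have
\begin{equation}\label{e:form}
\sum_{uv\in E(Q)}(y_u+y_v)^2=\sum_v\deg_Q(v)y_v^2+y^TA_Qy
\geq(c-\gamma)q\|y\|^2\geq\frac{cq}{2}\|y\|^2.
\end{equation}
If $\sum_v y_v=0$, the same lower bound holds for
$\sum_{uv\in E(Q)}(y_u-y_v)^2$. Taking
$y=\mathbf 1_K-\frac{|K|}{n}\mathbf 1$ shows that at least $cq/4$ edges
leave every non-empty proper subset $K$ of $V$. In particular $Q$ is
connected, so Tutte's condition holds when $S=T=\emptyset$.

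Suppose that $X=S\cup T$ is non-empty, and put $W=V\setminus X$. At most
$2q|X|$ edges leave $X$, so $Q-X$ has at most $8|X|/c$ components. Since
$|f(v)-\theta\deg_Q(v)|\leq2\gamma q$, the quantity \eqref{e:tutte} is at
least
\[
\theta\bigl(2e(S)+e(S,W)\bigr)+(1-\theta)\bigl(2e(T)+e(T,W)\bigr)
-2\gamma q|X|.
\]
For $y=\mathbf 1_S-\mathbf 1_T$ the left side of \eqref{e:form} equals
$4e(S)+4e(T)+e(X,W)$. Hence \eqref{e:tutte} is at least
$(c^2/4-2\gamma)q|X|=c^2q|X|/8\geq8|X|/c$, as required.
\end{proof}

We will use the following observation about blow-ups, in which each vertex
is replaced by an independent set and each edge by a complete bipartite
graph. If $Q'$ is a blow-up of $Q$ with parts of size at most $t$, then for
every real $a$,
\begin{equation}\label{e:blow}
\|A_{Q'}-aJ\|\leq t\,\|A_Q-aJ\|.
\end{equation}
Indeed, $A_{Q'}-aJ=M^T(A_Q-aJ)M$, where the incidence matrix $M$ of parts
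and vertices satisfies $\|M\|^2\leq t$.

\subsection{The two bites construction with spare edges}
The next proposition uses the construction of Hefty, Horn, King and Pfender
\cite{HHKP}, which overlays two blow-ups of random graphs. We use
independent labels, as in \cite{KSSW}. The plan for bounding the independence
number is also from \cite{HHKP}: count sets according to the sizes of their
two projections, and show that only a few large neighborhoods matter. We need
in addition to set aside the expander $Q$ and to control all degrees, so we
give a full proof.

\begin{prop}\label{p:bites}
Fix $0<\eps\leq1/2$. If $n$ is large and $\rho>0$ satisfies
$\frac14\leq\rho^2n/\log n\leq3$, then there are edge-disjoint graphs $G$ and
$Q$ on the same $n$ vertices such that $G\cup Q$ is triangle-free and,
uniformly in $\rho$,
\begin{enumerate}
\item every vertex has degree $(1-\eps/2+o(1))\rho n$ in $G$ and
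$(\eps+o(1))\rho n$ in $Q$;
\item $\|A_Q-\eps\rho J\|=o(\rho n)$;
\item $\alpha(G)\leq(1+\eps)\max\{\rho n,\ \rho^{-1}\log n\}$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this subsection. Put
\[
m=\left\lfloor\frac{n}{\log^3n}\right\rfloor,\qquad s=\frac nm,\qquad
p_0=\left(1-\frac\eps2\right)\frac\rho2,\qquad
p=\left(1+\frac\eps2\right)\frac\rho2,
\]
and $\ell=\lceil(1+\eps)\max\{\rho n,\rho^{-1}\log n\}\rceil$. Then
$\ell=\Theta(\sqrt{n\log n})$, $p\ell=\Theta(\log n)$ and
$mp^2=\Theta(\log^{-2}n)$. Moreover,
\begin{equation}\label{e:param}
\frac{pn}{\ell}\leq\beta:=\frac{2+\eps}{4+4\eps}<\frac12
\qquad\text{and}\qquad
p_0\ell\geq\left(1+\frac\eps4\right)\frac{\log n}{2}.
\end{equation}

Let $L_1,L_2$ be disjoint sets of $m$ \emph{labels} each, and put
$L=L_1\cup L_2$. For $i=1,2$ form a random graph $H_i$ on $L_i$ by making each
pair, independently, a \emph{core} edge with probability $p_0$, a
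\emph{spare} edge with probability $p-p_0=\eps\rho/2$, and a non-edge
otherwise. Let $V$ be a set of $n$ vertices, and give each $v\in V$ labels
$\pi_1(v)\in L_1$ and $\pi_2(v)\in L_2$, chosen uniformly and independently.
Throughout, $j$ denotes $3-i$. For $z\in L_i$ put
\[
X_z=\{v\in V:\ \pi_i(v)\text{ is adjacent to }z\text{ in }H_i\}.
\]
A label $z$ \emph{closes} the pairs of vertices contained in $X_z$, and a pair
that no label closes is \emph{open}. The edges of $G$ are the open pairs $uv$
such that $\pi_i(u)\pi_i(v)$ is a core edge for some $i$. The edges of $Q$
are the other open pairs $uv$ such that $\pi_i(u)\pi_i(v)$ is a spare edge
for some $i$. In a triangle of $G\cup Q$, two edges $wu,wv$ would come from the
same $H_i$, and then $\pi_i(w)$ would close $uv$. So $G\cup Q$ is
triangle-free.

The following hold for $i=1,2$ with high probability, that is, with
probability tending to $1$.
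\begin{itemize}
\item[(a)] Each label is given to $(1+o(1))s$ vertices, and lies in
$(1+o(1))p_0m$ core edges and $(1+o(1))(p-p_0)m$ spare edges. Hence
$|X_z|=(1+o(1))pn$ for all $z$.
\item[(b)] Any two labels have at most
$\kappa=\lceil2\log n/\log\log n\rceil$ common neighbors in $H_i$.
\item[(c)] Every neighborhood in $H_i$ spans $O(p^3m^2)=o(pm)$ edges.
\item[(d)] Every set of at most $\ell$ labels in $L_i$ spans at most
$\ell\log^2n$ edges and fewer than $2\ell$ edge-disjoint triangles.
\item[(e)] The adjacency matrix $B_i$ of the spare edges of $H_i$ satisfies
$\|B_i-\frac{\eps\rho}{2}J\|=O(\sqrt{\rho m})$.
\end{itemize}
Items (a), (c) and the first half of (d) follow from Chernoff's inequality
and the union bound. Item (b) fails with probability at most
$m^2(mp^2)^\kappa=n^{-2+o(1)}$. The second half of (d) fails with probability
at most $\binom m\ell(\ell^3p^3)^{2\ell}/(2\ell)!=n^{-\ell/2+o(\ell)}$.
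Item (e) is the standard bound $\|A-\mathbb EA\|=O(\sqrt{mp'})$ for the
adjacency matrix of $G(m,p')$ with $mp'\geq\log m$ (see e.g.\
\cite[Theorem 5.2]{LR}).

We first verify items 1 and 2 of the proposition. Fix $u\in V$ and $i$. Call
$v\in X_{\pi_i(u)}$ \emph{exceptional} if $uv$ is not open or if
$\pi_j(u)\pi_j(v)$ is an edge of $H_j$. If a label $z\in L_i$ closes $uv$, then
$z\pi_i(v)$ is an edge inside the neighborhood of $\pi_i(u)$. By (a) and (c)
this happens for $o(pn)$ vertices $v$. For every other exceptional $v$, the
label $\pi_j(v)$ is one of the $O(p^2m^2)=O(m/\log^2n)$ labels within distance
two of $\pi_j(u)$ in $H_j$. Given $H_1,H_2,\pi_i$ and $\pi_j(u)$, the number
of $v\in X_{\pi_i(u)}$ with such a label is binomial, with mean
$O(pn/\log^2n)$ when $H_1,H_2$ and $\pi_i$ are as in (a). By Chernoff's
inequality, with high probability there are only $o(pn)$ exceptional vertices
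for each $u$ and $i$.

A non-exceptional $v\in X_{\pi_i(u)}$ is joined to $u$ in $G$ or in $Q$,
according as $\pi_i(u)\pi_i(v)$ is a core or a spare edge. With (a) this gives
item 1. It also shows that $A_Q$ differs from the sum of the adjacency
matrices of the blow-ups of the two spare graphs by a symmetric matrix with
absolute row sums $o(pn)$. By \eqref{e:blow} and (e),
$\|A_Q-\eps\rho J\|\leq O(s\sqrt{\rho m})+o(pn)=o(\rho n)$, which is item 2.

We turn to item 3. For an $\ell$-set $I\subseteq V$ write $P_i=\pi_i(I)$ and
$I_z=I\cap X_z$. For $z\in L_i$ let $D_z$ be the number of neighbors of $z$ in
$P_i$. Call $z$ \emph{heavy} for $I$ if $D_z>n^{0.4}$, and \emph{light}
otherwise. Put $M=\lceil\ell\log n/\sqrt{\log\log n}\,\rceil$.

\begin{claim}\label{cl:light}
With high probability, for every $\ell$-set $I$ and each $i$, at most $2M$
edges of $H_i$ have the form $\pi_i(u)\pi_i(v)$ with $u,v\in I_z$ for a light
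label $z\in L$.
\end{claim}

\begin{proof}
If $z\in P_i$, the edge lies in a triangle of $H_i[P_i]$. Each such triangle
shares an edge with a fixed maximal family of edge-disjoint triangles of
$H_i[P_i]$. By (b) and (d), at most $18\ell\kappa\leq M$ edges arise in this
way.

Fix $\pi_1,\pi_2$ as in (a). Let $C_i(I)$ be the set of pairs in $I$ closed by
a light label in $L\setminus P_i$. We show that with high probability
\begin{equation}\label{e:closed}
|C_i(I)|\leq\ell^2/\log n\qquad\text{for all $I$ and $i$.}
\end{equation}
Only $O(s\ell)$ pairs in $I$ share a label. A light label $z$ closes at most
$(2sD_z)^2/2\leq2s^2n^{0.4}D_z$ pairs in $I$, so by (d) the light labels in
$P_j$ close at most $n^{0.9+o(1)}$ pairs in total. For
$z\in L\setminus(P_1\cup P_2)$, let $Y_z$ be the number of pairs in $I_z$ that
share no label if $z$ is light, and let $Y_z=0$ otherwise. For fixed $I$ these
variables are independent. Put $\lambda=(2s^2n^{0.4}\log n)^{-1}$, so that
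$\lambda Y_z\leq D_z/\log n$. Using $e^x\leq1+xe^x$ and summing over the pairs
that $Y_z$ may count, we get
\[
\mathbb E\,e^{\lambda Y_z}\leq
1+\lambda\ell^2p^2e^{2/\log n}\left(1+p(e^{1/\log n}-1)\right)^{\ell}
=1+O(\lambda\ell^2p^2).
\]
By Markov's inequality,
\[
\Pr\left[\sum_zY_z\geq\frac{\ell^2}{2\log n}\right]
\leq\exp\left(-\lambda\ell^2\left(\frac1{2\log n}-O(mp^2)\right)\right)
=\exp\left(-n^{0.6-o(1)}\right).
\]
There are at most $n^\ell=\exp(n^{0.5+o(1)})$ sets $I$, so \eqref{e:closed}
follows.

The set $C_i(I)$ is determined by $H_j$ and the edges of $H_i$ that do not lie
inside $P_i$. It is therefore independent of $H_i[P_i]$. Hence the probability
that $|C_i(I)|\leq\ell^2/\log n$ and that the projection of $C_i(I)$ to $P_i$
contains $M$ edges of $H_i$ is at most
\[
\left(\frac{ep\ell^2}{M\log n}\right)^M
=e^{-(1-o(1))M\log\log n}=o(n^{-\ell}).
\]
A union bound over $I$ and $i$ completes the proof.
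\end{proof}

For $Z\subseteq L$, let $F_i(I,Z)$ be the set of pairs of distinct labels in
$P_i\setminus Z$ that can be written as $\pi_i(u)\pi_i(v)$, where $u,v\in I$
and no label in $Z$ closes $uv$. Put
\[
F(I,Z)=F_1(I,Z)\cup F_2(I,Z),\qquad x_i=|P_i|/\ell,\qquad \sigma=x_1+x_2-1,
\]
and let $b=(1-2\beta)/8>0$.

\begin{claim}\label{cl:heavy}
There is a function $\xi(n)\to0$ with the following property. Suppose that
{\rm(a)} and {\rm(b)} hold, let $I$ be an $\ell$-set with $\sigma\geq-b$, and
let $Z$ be its set of heavy labels. Then
\begin{equation}\label{e:free}
|Z|\leq n^{1/8}\qquad\text{and}\qquad
|F(I,Z)|\geq(\max\{\sigma,b\}-\xi(n))\,\ell^2.
\end{equation}
\end{claim}

\begin{proof}
If $L_i$ contained $h=\lceil2\ell/n^{0.4}\rceil$ heavy labels, then by (b)
their neighborhoods would cover at least $2\ell-h^2\kappa>\ell$ elements of
$P_i$. So $|Z|<2h\leq n^{1/8}$. By (a) and (b), every
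$Z'\subseteq Z\cap L_i$ satisfies
\begin{equation}\label{e:disjoint}
\sum_{z\in Z'}|I_z|\leq\Bigl|\bigcup_{z\in Z'}I_z\Bigr|+2s\kappa n^{1/4}
=\Bigl|\bigcup_{z\in Z'}I_z\Bigr|+o(\ell).
\end{equation}
Call $z\in Z$ \emph{huge} if $|I_z|\geq\ell/\log n$. By \eqref{e:disjoint},
the other labels of $Z$ close $o(\ell^2)$ pairs in $I$, and $L_i$ contains at
most $2\log n$ huge labels. Let $U_i$ be the union of the sets $I_z$ over the
huge $z\in L_i$. Then $|\pi_i(U_i)|\leq4pm\log n=o(\ell)$. Since
$|P_i|\leq|\pi_i(U_i)|+\ell-|U_i|$, we get $|U_i|\leq(1-x_i+o(1))\ell$. Also
$|I_z|\leq(\beta+o(1))\ell$ for every $z$, by (a) and \eqref{e:param}. Using
\eqref{e:disjoint} again, the huge labels in $L_i$ close at most
\[
\tfrac12\bigl((1-x_i)\min\{1-x_i,\beta\}+o(1)\bigr)\ell^2
\]
pairs in $I$.

Choose one vertex of $I$ for each label in $P_i\setminus(Z\cup\pi_i(U_i))$.
This gives $(x_i-o(1))\ell$ vertices, and no huge label in $L_i$ closes a pair
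of them. Therefore
\[
|F_i(I,Z)|\geq\tfrac12\bigl(x_i^2-(1-x_j)\min\{1-x_j,\beta\}-o(1)\bigr)\ell^2.
\]
Add these inequalities for $i=1,2$. Bounding each minimum by its first term
gives $|F(I,Z)|\geq(\sigma-o(1))\ell^2$. Bounding it by $\beta$ and using
$x_i^2\geq x_i-1/4$ gives
\[
|F(I,Z)|\geq\left(2b+\frac{1+\beta}{2}\sigma-o(1)\right)\ell^2
\geq(b-o(1))\ell^2.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:count}
With high probability every $\ell$-set $I$ has $\sigma\geq-b$, and $F(I,Z)$
contains more than $4M$ core edges for every $Z\subseteq L$ satisfying
\eqref{e:free}.
\end{claim}

\begin{proof}
The expected number of $\ell$-sets with given values of $x_1,x_2$ is at most
\[
\binom n\ell\prod_{i=1}^2\binom{m}{x_i\ell}\left(\frac{x_i\ell}{m}\right)^\ell
\leq\binom n\ell e^{2\ell}\left(\frac\ell m\right)^{(1-\sigma)\ell}
=n^{\sigma\ell/2+o(\ell)}.
\]
There are at most $\ell^2$ choices for $(x_1,x_2)$, so the first assertion
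follows.

Now fix $I$ and $Z$, and expose $\pi_1,\pi_2$ and all pairs of labels that
meet $Z$. This determines $F(I,Z)$ and exposes none of its pairs. The number
of core edges in $F(I,Z)$ is then binomial with mean $p_0|F(I,Z)|$. Suppose
that \eqref{e:free} holds, and put $\tau=\max\{\sigma,b\}$. The mean is
$\Omega(\ell\log n)$, whereas $M=o(\ell\log n)$. By Chernoff's inequality and
\eqref{e:param}, the probability of having at most $4M$ core edges is at most
\[
e^{-(1-o(1))p_0\tau\ell^2}\leq n^{-(1+\eps/4)\tau\ell/2+o(\ell)}.
\]
There are $n^{o(\ell)}$ sets $Z$ of size at most $n^{1/8}$. So the expected
number of pairs $(I,Z)$ violating the second assertion is at most
$n^{-\eps b\ell/8+o(\ell)}=o(1)$.
\end{proof}

Fix an outcome for which all the above events hold. Let $I$ be an $\ell$-set
and $Z$ its set of heavy labels. By Claims \ref{cl:heavy} and \ref{cl:count},
some $F_i(I,Z)$ contains more than $2M$ core edges, so one of them is not
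counted in Claim \ref{cl:light}. Write it as $\pi_i(u)\pi_i(v)$, where
$u,v\in I$ and no heavy label closes $uv$. No light label closes $uv$ either,
so $uv$ is an edge of $G$. Thus $\alpha(G)<\ell$, which proves Proposition
\ref{p:bites}.\qed

\subsection{Prescribing the degree}
For linear degrees we use the following result.

\begin{thm}[Brandt \cite{Bra10}]\label{t:brandt}
The ratios $r/h$ for which there is an $r$-regular triangle-free graph on $h$
vertices with independence number $r$ are dense in $(0,1/3)$.
\end{thm}

The Andr\'asfai graphs are examples of the same kind with $h=3r-1$, for every
$r\geq2$ (see e.g.\ \cite[Section 2]{LLT}).

Fix $0<\eps\leq1/2$. It suffices to prove Theorem \ref{t:main} with $3\eps$ in
place of $\eps$. Choose $\delta>0$ small in terms of $\eps$, and then $d_0$
large. Put $\rho=d/n$.

\medskip\noindent
\emph{Case 1: $\frac12\sqrt{n\log n}\leq d\leq\delta n$.}
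If $\rho^2n<\log n$, put $t=1$ and $n_1=n$. Otherwise let $N\geq3$ be the
least integer with $\rho^2N\geq\log N$, and put $t=\lfloor n/N\rfloor$ and
$n_1=\lfloor n/t\rfloor$. In the latter case $N\geq\delta^{-2}$ and
$N\leq n_1<2N$, so $1\leq\rho^2n_1/\log n_1\leq3$. In both cases $n_1$ is as
large as we wish, and we let $o(1)$ refer to $n_1\to\infty$.

Apply Proposition \ref{p:bites} with $n_1$ and $\rho$. Blow up the two
resulting graphs to graphs $G,Q$ on $n$ vertices, using parts of size $t$
except for one part of size $t+n-tn_1<2t$. Their union is still triangle-free.
Since $t\leq d/(\rho n_1)=o(d)$, all degrees are $(1-\eps/2+o(1))d$ in $G$ and
$(\eps+o(1))d$ in $Q$. By \eqref{e:blow}, $\|A_Q-\eps\rho J\|=o(d)$. The
function $f(v)=d-\deg_G(v)$ has even sum, because $nd$ is even. So Corollary
\ref{c:factor} applies with $q=\eps d$ and $c=\theta=1/2$. Adding the resulting
$f$-factor of $Q$ to $G$ gives a $d$-regular triangle-free graph.

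If $\rho^2n<\log n$, its independence number is at most
$(1+\eps)n\log n/d\leq(1+\eps)2n\log d/d$, since $n\leq d^2$. Otherwise it is
at most $t((1+\eps)\rho n_1+1)\leq(1+2\eps)d$.

\medskip\noindent
\emph{Case 2: $d<\frac12\sqrt{n\log n}$.}
Let $N$ be the largest even integer with $N\log N\leq d^2$. Then $N\leq n$, and
$d=(2+o(1))N\log d/d$ as $d\to\infty$. Write $n$ as a sum of integers in
$[N,2N)$, at most one of which differs from $N$. Each summand $n'$ has $n'd$
even and satisfies $\frac12\sqrt{n'\log n'}\leq d\leq\delta n'$. By Case 1
there is a $d$-regular triangle-free graph on $n'$ vertices with independence
number at most $(1+3\eps)2n'\log d/d$. Take the disjoint union of these
graphs.

\medskip\noindent
\emph{Case 3: $\delta n<d\leq n/3$.}
By Theorem \ref{t:brandt}, the Andr\'asfai graphs and the compactness of
$[\delta,1/3]$, there are a constant $0<c\leq1/2$ and a finite family of
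graphs, depending only on $\eps$ and $\delta$, with the following property.
For each $\rho\in[\delta,1/3]$ the family contains an $r$-regular
triangle-free graph $H$ on $h$ vertices such that
\[
\alpha(H)=r<h/2\qquad\text{and}\qquad
\frac1{1+\eps}\leq\theta:=\frac{\rho h}{r}\leq1-c.
\]
Each component of $H$ has an independent set of size $r$, so $H$ is connected.
It is not bipartite, since $\alpha(H)<h/2$. Hence $\|A_H-\frac rhJ\|<r$, and
after decreasing $c$ we may assume that this norm is at most $(1-2c)r$
throughout the family.

Blow up $H$ to $n$ vertices, with parts as equal as possible. As in
\cite{LLT}, we keep disjoint copies of $H$ inside the blow-up to control the
independence number. Let $G$ consist of $\lfloor n/h\rfloor$ vertex-disjoint
copies of $H$ and fewer than $h$ isolated vertices, and let $Q$ consist of the
remaining edges of the blow-up. Put $q=rn/h$. Then $\deg_Q(v)=q+O(1)$ and
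$f(v)=d-\deg_G(v)=\theta q+O(1)$ for every $v$. By \eqref{e:blow},
$\|A_Q-\frac qnJ\|\leq(1-2c)q+O(1)$. Corollary \ref{c:factor} thus extends $G$
to a $d$-regular triangle-free graph, whose independence number is at most
$rn/h+h\leq(1+2\eps)d$.

\medskip
This proves the first assertion of Theorem \ref{t:main}. The second follows
by taking $d=2\lceil\frac12\sqrt{n\log n}\,\rceil$.\qed

\section{Proof of Theorem \ref{t:cliques}}
As in \cite{ABK}, we take copies of a Ramsey graph $G$ and even out the degrees
by adding a bipartite graph between them. In \cite{ABK} the new edges join
two copies of a color class, which raises a degree by at most $\alpha(G)$. For
$k\geq4$ the degrees are far larger than $\alpha(G)$. We instead join copies
of vertices that are adjacent in $G$. The new graph then has a homomorphism
to $G$, so it is $K_k$-free whenever $G$ is.

\begin{prop}\label{p:regularize}
Let $t$ be a positive integer, and let $G$ be a graph on $m$ vertices with
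maximum degree $D$. Suppose that every set of at least $m/10$ vertices induces
a subgraph of average degree greater than $64D/t$. Then for every $n\geq2tm$
there is a $4D$-regular graph $G'$ on $n$ vertices that has a homomorphism to
$G$ and satisfies $\alpha(G')\leq5\frac nm\alpha(G)$.
\end{prop}

\begin{proof}
The hypothesis implies $D\geq1$. For disjoint vertex sets $S,U$ let
$\psi_G(S,U)$ be the number of edges of $G$ that meet $S$ and avoid $U$. Choose
disjoint $S_0,U_0$ maximizing
\[
4|S|-|U|-\frac{t}{8D}\psi_G(S,U).
\]
The maximum is non-negative, so $|U_0|\leq4|S_0|$ and
$e(S_0)\leq\psi_G(S_0,U_0)\leq32D|S_0|/t$. The hypothesis gives $|S_0|<m/10$.
Thus $W=V(G)\setminus(S_0\cup U_0)$ has more than $m/2$ vertices. Put $F=G[W]$.
For disjoint $S,U\subseteq W$ we have
$\psi_G(S_0\cup S,U_0\cup U)\leq\psi_G(S_0,U_0)+\psi_F(S,U)$, and so by
maximality
\begin{equation}\label{e:cut}
4|S|-|U|\leq\frac{t}{8D}\psi_F(S,U).
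\end{equation}
In particular, $F$ has minimum degree at least $32D/t$.

Put $N=\lfloor n/2\rfloor$ and $h=\lfloor N/|W|\rfloor$, so that
$t\leq h\leq n/m$. Let $F_1$ be the disjoint union of $h$ copies of $F$ and one
induced subgraph of $F$ on $N-h|W|$ vertices. Let $F_2$ be a disjoint copy of
$F_1$, and let $\pi$ be the natural homomorphism from $F_1\cup F_2$ to $F$.
If $n$ is odd, pick $w\in W$. At least $32D$ vertices of $F_1$ are mapped to
neighbors of $w$. Join a new vertex $z$ to $2D$ of them and to their copies in
$F_2$, and put $\pi(z)=w$. We now have $n$ vertices, and $z$, if present, has
degree $4D$.

For a vertex $x$ of $F_1\cup F_2$ let $f(x)$ be $4D$ minus its current degree.
Then $2D\leq f(x)\leq4D$, and $f$ agrees on corresponding vertices of $F_1$ and
$F_2$. For $v\in W$ let $g(v)$ be the sum of $f$ over the preimages of $v$ in
$F_1$. There are $h$ or $h+1$ of these, so $2Dh\leq g(v)\leq8Dh$.

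We claim that there are reals $0\leq y(u,v)\leq h^2/4$, indexed by the ordered
pairs of adjacent vertices of $F$, with $\sum_vy(u,v)=g(u)$ for all $u$ and
$\sum_uy(u,v)=g(v)$ for all $v$. By the max-flow min-cut theorem it suffices to
check that for all $A,B\subseteq W$,
\begin{equation}\label{e:flow}
g(A)-g(B)\leq\frac{h^2}{4}\,
\bigl|\{(u,v):\ uv\in E(F),\ u\in A,\ v\notin B\}\bigr|.
\end{equation}
Put $S=A\setminus B$ and $U=B\setminus A$. By \eqref{e:cut},
\[
g(A)-g(B)=g(S)-g(U)\leq2Dh(4|S|-|U|)\leq\frac{h^2}{4}\psi_F(S,U).
\]
Consider an edge $uv$ of $F$ with $u\in S$ and $v\notin U$. If $v\notin B$,
then $(u,v)$ is counted in \eqref{e:flow}. Otherwise $v\in A$, and $(v,u)$ is
counted. This proves \eqref{e:flow}.

For $x\in V(F_1)$ and $x'\in V(F_2)$ with $u=\pi(x)$ adjacent to $v=\pi(x')$,
give the pair $xx'$ the weight
\[
y(u,v)\,\frac{f(x)}{g(u)}\,\frac{f(x')}{g(v)}
\leq\frac{h^2}{4}\cdot\frac2h\cdot\frac2h=1.
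\]
The weights at each vertex $x$ of $F_1\cup F_2$ sum to $f(x)$. By the
integrality theorem for flows, the bipartite graph formed by these pairs has an
$f$-factor. Adding its edges gives a $4D$-regular graph $G'$ on which $\pi$ is
still a homomorphism. Finally,
$\alpha(G')\leq2(h+1)\alpha(G)+1\leq5\frac nm\alpha(G)$.
\end{proof}

For the second part of the theorem we also need the following bound. It is
applied to Ramsey graphs in a similar way in \cite{LZ}.

\begin{thm}[Li, Rousseau and Zang \cite{LRZ}]\label{t:lrz}
Let $a\geq0$ be an integer, and let $G$ be a graph on $N$ vertices with average
degree $d>a+1$, in which every neighborhood induces a subgraph of maximum
degree at most $a$. Then
$\alpha(G)\geq\frac Nd\left(\log\frac{d}{a+1}-1\right)$.
\end{thm}

We now prove Theorem \ref{t:cliques}. Let $n$ be large. For an integer
$t=n^{o(1)}$ chosen below, put $m=\lfloor n/(2t)\rfloor$. Let $G$ be a
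$K_k$-free graph on $m$ vertices with independence number
$\alpha=\alpha_k(m)\leq\alpha_k(n)$, and let $\Delta$ be its maximum degree.
The minimality of $\alpha$ and the fact that neighborhoods are $K_{k-1}$-free
give
\begin{equation}\label{e:extremal}
m>R(k,\alpha)\qquad\text{and}\qquad\Delta\leq R(k-1,\alpha+1).
\end{equation}

For the first part, put $r=\lceil\sqrt{\log\log n}\,\rceil$ and
$t=2560\lceil e^{2kr}\rceil$. By \eqref{e:aks}, \eqref{e:bradac} and
\eqref{e:extremal}, both $\alpha^{k-1}$ and $\alpha\Delta$ are
$O(m(\log n)^{2k-4})$. We pass repeatedly to sparser induced subgraphs, a
familiar way of finding nearly regular subgraphs (compare \cite{AKS08}). Let
$G_0=G$. If $G_i$ does not satisfy the hypothesis of Proposition
\ref{p:regularize}, take a set of at least a tenth of its vertices that induces
average degree at most $64\Delta(G_i)/t$. At least half of the vertices of this
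set have at most $128\Delta(G_i)/t$ neighbors in it. Let $G_{i+1}$ be the
subgraph that they induce.

The graph $G_i$ has at least $m/20^i$ vertices and maximum degree at most
$(128/t)^i\Delta$. If the process reached $G_r$, the greedy bound
$|V(G_r)|\leq\alpha\cdot(1+\Delta(G_r))$ would give
\[
m\leq20^r\alpha+\alpha\Delta\left(\frac{2560}{t}\right)^r
\leq20^r\alpha+\frac{\alpha\Delta}{(\log n)^{2k}}=o(m),
\]
which is impossible. So Proposition \ref{p:regularize} applies to some $G_i$
with $i<r$, and
\[
\areg_k(n)\leq5\cdot20^r\,\frac nm\,\alpha\leq20^{r+1}t\,\alpha_k(n)
=e^{O(\sqrt{\log\log n})}\alpha_k(n).
\]

For the second part, the hypothesis, \eqref{e:aks} and \eqref{e:extremal} give
$m=\Omega(\alpha^{k-1}/(\log\alpha)^{k-2})$ and
$\Delta=O(m\log\alpha/\alpha)$. The common neighborhood of two adjacent
vertices is $K_{k-2}$-free, so it has at most
$a=R(k-2,\alpha+1)=O(\alpha^{k-3})$ vertices. Let $S$ be a set of at least
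$m/10$ vertices, inducing average degree $d$. Tur\'an's theorem gives
$d\geq|S|/\alpha-1$, and hence $d/(a+1)\geq\alpha^{1-o(1)}$. Theorem
\ref{t:lrz} now gives $d=\Omega(m\log\alpha/\alpha)$. Thus $d\geq c\Delta$ for a
constant $c>0$ that does not depend on $t$. Fix an integer $t>64/c$.
Proposition \ref{p:regularize} then applies to $G$ itself and gives
$\areg_k(n)\leq20t\,\alpha_k(n)$. Consequently, for large $\ell$,
\[
\Rreg(k,\ell)\geq R\left(k,\lfloor\ell/(20t)\rfloor\right)=\Omega(R(k,\ell)),
\]
where the last step uses the hypothesis and \eqref{e:aks}.\qed

\section{Discussion}
The conjecture of Alon, Ben-Shimon and Krivelevich remains open for $k\geq4$.
Corollary \ref{c:exponent} establishes it up to a factor of
$(\log\ell)^{o(1)}$, and by Theorem \ref{t:cliques} it can fail only for a
value of $k$ for which \eqref{e:aks} is not tight. Two things stand between our
argument and an unconditional proof. An extremal graph might have large induced
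subgraphs that are much sparser than the whole graph, which causes the loss in
the first part of Theorem \ref{t:cliques}. In addition, taking copies
multiplies the independence number by a constant, and we do not know that
$R(k,2\ell)=O(R(k,\ell))$.

For triangles, Theorem \ref{t:main} determines the least independence number
asymptotically for each admissible degree between $\sqrt{n\log n}$ and $n/3$.
It does not exclude that a regular graph of smaller degree has independence
number below $(1-\eps)\sqrt{n\log n}$. Such graphs, for a fixed $\eps>0$ and
arbitrarily large $n$, would refute the conjecture of \cite{CJMS} that
$R(3,\ell)=(\frac12+o(1))\ell^2/\log\ell$. By Theorem \ref{t:main}, that
conjecture implies the following statement, which might be provable without
finding the constant.

\begin{conj}
$\Rreg(3,\ell)=(1-o(1))R(3,\ell)$ as $\ell\to\infty$.
\end{conj}

\end{document}
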